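\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\eps{\varepsilon}
\def\IF{{\mathfrak I}}
\def\Q{\mathcal Q}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\PE{P_{\rm eucl}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\noindent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{op}[theorem]{Open Problem}

\title[A critical exponent for isoperimetric existence]{The critical exponent for the existence of isoperimetric regions in $\R^n$ with oscillating density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a density on $\R^n$ tend to $a>0$ at infinity. We find an exponent $p_n\in(1,2)$ with the following property. If the $L^p$ means of the density over large spheres are at most $a$ for some $p>p_n$, then there are isoperimetric regions of every volume. For each $p<p_n$ this is false.
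\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let volume and perimeter in $\R^n$, $n\geq2$, be weighted by a \emph{density} $f$, that is, a positive, lower semicontinuous, locally integrable function. A region of least perimeter and given volume need not exist, because volume can escape to infinity. Morgan and Pratelli~\cite{MP} proved existence for radial densities which diverge, and for densities with a finite limit $a>0$ under additional hypotheses. They conjectured it for all radial increasing densities. Cinti and Pratelli~\cite{CP} removed a boundedness hypothesis for continuous $f$. De Philippis, Franzina and Pratelli~\cite{DFP} then settled the conjecture by showing that existence holds whenever $f\to a$ and $f\leq a$ outside a compact set. Pratelli and Saracco~\cite{PS} extended this theorem to pairs of densities, each again converging from one side.

We allow $f$ to oscillate around its limit, and ask in which averaged sense it has to stay below $a$. The answer is the following.

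\par\medskip\noindent
{\bf Theorems~\ref{main} and~\ref{counter}.} {\it There is an explicit number $p_n\in(1,2)$ with the following property. Let $f$ be a density on $\R^n$ tending to $a\in(0,\infty)$ at infinity, and suppose that for some $p>p_n$ either
\begin{equation}\label{H1}
\fint_{\{|x|=r\}} f^p\leq a^p\qquad\text{for all large } r\,,
\end{equation}
or, for some large $R$,
\begin{equation}\label{H2}
\lim_{r\to\infty}\int_{\{R<|x|<r\}}(f^p-a^p)=-\infty\,.
\end{equation}
Then there are isoperimetric sets of every volume. For each $0<p<p_n$ there is a smooth density tending to $a$ which satisfies both~\eqref{H1} and~\eqref{H2}, and for which existence fails.}
\par\medskip

Thus a bound on the quadratic mean suffices in every dimension, and a bound on the arithmetic mean suffices in none. No symmetry, continuity or rate of convergence is assumed. The theorem of~\cite{DFP} corresponds to $p=\infty$ in~\eqref{H1}. New examples are $f=\sqrt{1+h}$, where $h$ is any continuous odd function with $|h|<1$ which tends to $0$, and the radial densities with $f^2=1+(2\sin |x|^2-1)/|x|$ for large $|x|$.

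The exponent is given in Definition~\ref{defpn} by a series of Bessel functions. Numerically $p_2\approx1.86$ and $p_3\approx1.52$, and $p_n=1+1/n+O(n^{-2})$. Below $p_n$ existence can fail only rarely. Theorem~\ref{discrete} shows that for every $p>1$ the volumes without an isoperimetric set form a uniformly separated set. We do not decide whether this set must be empty at the single value $p=p_n$.

\medskip
{\bf The proofs.} As in~\cite{MP,DFP}, one has to find distant sets of prescribed volume which do at least as well as a ball in constant density $a$. To first order, the excess perimeter of a distant ball is a convolution of $f-a$ with a fixed measure. The Fourier transform of this measure has real zeros $k_1<k_2<\cdots$, so that some oscillations are invisible, as in the Pompeiu problem (see~\cite{Z}). For these the second order decides, and we compute it with Fuglede's expansion for nearly spherical sets~\cite{F}. Exactly one frequency, $k_1$, turns out to raise the perimeter. It determines $p_n$ (Section~\ref{secexp}) and produces the counterexample (Section~\ref{secnon}).

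For the existence theorem we place at each point a ball deformed according to the nearby values of $f$, and we average the perimeters against exponential weights (Section~\ref{secav}). If none of these sets is good enough, then~\eqref{H2} fails, while~\eqref{H1} forces $f-a$ to decay faster than every exponential. That case is excluded in Section~\ref{secfast}, which adapts the rotation argument of~\cite{DFP}. Section~\ref{secmain} assembles the proofs, and Section~\ref{secopen} lists two questions.

\section{Preliminaries}

We write $B(x,r)$ for balls, $B(r)=B(0,r)$, $S(r)=\partial B(r)$, $B=B(1)$ and $\S=S(1)$. Weighted volume and perimeter are $|E|_f=\int_Ef$ and $P_f(E)=\int_{\partial E}f\,d\mathcal H^{n-1}$, where $\partial E$ is the essential boundary. Let $\IF(V)=\inf\{P_f(E):|E|_f=V\}$. A set attaining the infimum is \emph{isoperimetric}. Throughout, $f\to a\in(0,\infty)$ at infinity, and
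\[
\IF_\infty(v):=n(a\omega_n)^{1/n}v^{(n-1)/n}
\]
is the profile of the constant density $a$. Truncating a set along a large sphere which meets it in small area, and adding a distant ball, one gets
\begin{equation}\label{subadd}
\IF(W+v)\leq\IF(W)+\IF_\infty(v)\qquad\text{for all } W,v\geq0\,.
\end{equation}

\begin{definition}
A volume $v>0$ is \emph{escaping} if there is $R$ such that every bounded set $F\subseteq\R^n\setminus B(R)$ with $|F|_f=v$ has $P_f(F)>\IF_\infty(v)$.
\end{definition}

The next lemma is the reduction used in~\cite{MP,DFP}.

\begin{lemma}\label{reduction}
If there is no isoperimetric set of volume $V$, then there is an escaping volume $v\leq V$ with $\IF(V)=\IF(V-v)+\IF_\infty(v)$.
\end{lemma}
\begin{proof}
Let $E$ be an $L^1_{\rm loc}$ limit of a minimizing sequence. Then $v=V-|E|_f>0$. By~\cite[Lemmas~2.1 and~2.3]{DFP}, which hold for every density with a finite positive limit, $E$ is bounded, it is isoperimetric for its own volume, and $\IF(V)=P_f(E)+\IF_\infty(v)$. If $v$ were not escaping, the union of $E$ with a suitable distant set would be isoperimetric of volume $V$.
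\end{proof}

Our hypotheses are invariant under dilations and under multiplication of $f$ by a constant. We therefore take $a=1$ and write $f=1+g$.

On $\S$ we use the invariant probability measure, with $L^2$ norm $\|\cdot\|$. Let $\Pi_l$ be the projection on spherical harmonics of degree $l$, let $\lambda_l=(l-1)(l+n-1)$, and set
\begin{gather*}
\Q(u):=\frac12\fint_\S\big(|\nabla u|^2-(n-1)|u|^2\big)=\frac12\sum_{l\geq0}\lambda_l\|\Pi_lu\|^2\,,\\
L_\rho g(x):=n\fint_\S g(x+\rho\theta)\,d\theta-(n-1)\fint_Bg(x+\rho y)\,dy\,,\qquad L:=L_1\,.
\end{gather*}
For small $u\in C^1(\S)$ we consider the following set and its \emph{excess}:
\[
E(x,u):=\{x+t\theta:\ \theta\in\S,\ 0\leq t<1+u(\theta)\}\,,\qquad D(x,u):=\frac{P_f(E(x,u))}{n\omega_n}-1\,.
\]

\begin{lemma}[Expansion of the excess]\label{expansion}
Let $\eps$ be small, and suppose that $\|u\|_{C^1}\leq\eps$, that $\gamma:=\sup_{B(x,2)}|g|\leq\eps$, and that $|E(x,u)|_f=\omega_n$. Then
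\begin{gather}
\fint_\S u=-\frac1n\fint_Bg(x+y)\,dy+O\big(\|u\|^2+\gamma\|u\|\big)\,,\label{vol}\\
D(x,u)=\frac1nLg(x)+\fint_\S\Gamma+\Q(u)+O(\eps)\|u\|_{H^1}^2\,,\label{per}
\end{gather}
where
\[
\Gamma(\theta):=(1+u)^{n-1}g(x+(1+u)\theta)-g(x+\theta)-(n-1)\int_0^u(1+s)^{n-2}g(x+(1+s)\theta)\,ds\,.
\]
If $g$ is smooth, then
\begin{equation}\label{Gamma}
\Gamma(\theta)=\int_0^u(1+s)^{n-1}\,\theta\cdot\nabla g(x+(1+s)\theta)\,ds\,.
\end{equation}
\end{lemma}
\begin{proof}
In polar coordinates,
\begin{align}
\frac1n&=\fint_\S\int_0^{1+u}f(x+t\theta)\,t^{n-1}\,dt\,d\theta\,,\label{polar1}\\
1+D(x,u)&=\fint_\S f(x+(1+u)\theta)\,(1+u)^{n-2}\sqrt{(1+u)^2+|\nabla u|^2}\,d\theta\,.\label{polar2}
\end{align}
The first identity gives~\eqref{vol}. Now subtract $n-1$ times~\eqref{polar1} from~\eqref{polar2}. The terms without $g$ contribute $\Q(u)$ to $D(x,u)$, and those with $g$ contribute $Lg(x)/n+\fint\Gamma$, both up to $O(\eps)\|u\|^2_{H^1}$. Formula~\eqref{Gamma} is an integration by parts in $s$.
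\end{proof}

\section{The critical exponent\label{secexp}}

Let us see how~\eqref{per} responds to a plane wave. With $m=n/2$, consider the even entire functions
\[
\alpha(k)=\fint_\S e^{ik\theta_1}\,,\qquad\beta(k)=\fint_Be^{iky_1}=c_nk^{-m}J_m(k)\,,\qquad\ell=n\alpha-(n-1)\beta\,.
\]
The divergence theorem gives $\alpha'=-k\beta/n$ and $k\beta'=n(\alpha-\beta)$. Hence
\begin{equation}\label{ell}
\ell(k)=(k\beta)'=-n\alpha''=n\fint_\S\theta_1^2\,e^{ik\theta_1}\,.
\end{equation}
In horizontal strips, $\alpha=O(|k|^{-(n-1)/2})$ and $\beta=O(|k|^{-(n+1)/2})$. For $\zeta\in\C^n$ we write $\beta(\zeta)$ and $\ell(\zeta)$ for the values at $k=\sqrt{\zeta\cdot\zeta}$, the product being bilinear. Then $L_\rho e^{i\zeta\cdot x}=\ell(\rho\zeta)e^{i\zeta\cdot x}$.

\begin{lemma}\label{zeros}
The zeros of $\ell$ are real. If $k_1<k_2<\cdots$ are the positive ones, then $n+1<k_1^2<n+2$ and $k_2^2>4(n+4)$. In particular, $\ell(2k_1)\neq0$.
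\end{lemma}
\begin{proof}
We use classical facts on the positive zeros $j_{\nu,i}$ of $J_\nu$ from~\cite[Chapter~XV]{W}. They are simple, they interlace as $j_{\nu,i}<j_{\nu+1,i}<j_{\nu,i+1}$, and
\[
\Theta_\nu(k):=\frac{kJ_{\nu+1}(k)}{J_\nu(k)}=\sum_i\frac{2k^2}{j_{\nu,i}^2-k^2}\,,\qquad\sum_i j_{\nu,i}^{-4}=\frac1{16(\nu+1)^2(\nu+2)}\,.
\]
By~\eqref{ell}, $\ell$ and $\beta$ have no common zero, and $\ell=\beta(1-\Theta_m)$. The series shows that $\Theta_m(k)=1$ forces $k^2$ to be real and positive, and that there is exactly one solution $k_1$ in $(0,j_{m,1})$. The recurrence $\Theta_m(n+2-\Theta_{m+1})=k^2$ gives $k_1^2=n+2-\Theta_{m+1}(k_1)$, where $0<\Theta_{m+1}(k_1)<\Theta_m(k_1)=1$. Finally, $\Theta_m\leq0$ on $(j_{m,1},j_{m+1,1}]$, so
\[
k_2^2>j_{m+1,1}^2>4(m+2)\sqrt{m+3}\geq4(n+4)\,.\qedhere
\]
\end{proof}

By~\eqref{ell}, $k_1^2$ is the first nonzero Neumann eigenvalue of the unit ball. For $\zeta\in\C^n$ and complex $U\in H^1(\S)$, put
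\[
F_\zeta(\theta):=i(\zeta\cdot\theta)\,e^{i\zeta\cdot\theta}\,,\qquad\E_\zeta(U):=\Re\fint_\S\overline UF_\zeta+\Q(U)\,.
\]
This is the Hermitian version of the second order part of~\eqref{per} for $g=e^{i\zeta\cdot x}$. We have $\fint F_\zeta=-(\zeta\cdot\zeta)\beta(\zeta)/n$ by the divergence theorem, and $\Pi_1F_{k_je_1}=0$ by~\eqref{ell}. Minimizing degree by degree, we find
\begin{equation}\label{Tj}
T_j:=\min\Big\{\E_{k_je_1}(U):\ \fint_\S U=-\frac{\beta(k_j)}n\Big\}=M_j-\sum_{l\geq2}G_{j,l}\,,
\end{equation}
where
\[
M_j:=\frac{\beta(k_j)^2}{n^2}\Big(k_j^2-\frac{n-1}2\Big)\,,\qquad G_{j,l}:=\frac{\|\Pi_lF_{k_je_1}\|^2}{2\lambda_l}\,.
\]
Notice that $M_j\to0$ as $j\to\infty$.

\begin{definition}\label{defpn}
The \emph{critical exponent} is $p_n:=1+2nT_1$.
\end{definition}

In the plane, for instance, $k=k_1=1.8411\ldots$ is the first zero of $J_1'$, and
\[
p_2=1+\Big(4-\frac2{k^2}\Big)J_1(k)^2-4k^2\sum_{l\geq2}\frac{J_l'(k)^2}{l^2-1}\,.
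\]

\begin{prop}\label{signs}
One has $T_j<0$ for all $j\geq2$. Moreover $1<p_n<2$, and $p_n=1+1/n+O(n^{-2})$.
\end{prop}
\begin{proof}
Let $k=k_j$, so that $\alpha(k)=(n-1)\beta(k)/n$, and let $Y=\theta_1^2-1/n$. Then $\|Y\|^2=2(n-1)/(n^2(n+2))$, and
\[
\fint_\S YF_{ke_1}=k\Big(-\alpha''-\frac\alpha n\Big)'=\frac{n-1}n\,k(\alpha-\beta)'=-\frac{(n-1)(k^2-n)}{n^2}\,\beta(k)\,.
\]
Keeping only the term $l=2$ in~\eqref{Tj}, we get
\begin{equation}\label{l2}
T_j\leq\frac{\beta(k)^2}{n^2}\Big(k^2-\frac{n-1}2-\frac{(n-1)(n+2)}{4(n+1)}(k^2-n)^2\Big)\,.
\end{equation}
If $j\geq2$, then $k^2-n>3k^2/4$ and $k^2>24$. The bracket is thus less than $k^2-3k^4/16<0$.

Now let $k=k_1$ and write $k^2=n+s$, with $1<s<2$. The function $U=-e^{ik\theta_1}/(n-1)$ is admissible in~\eqref{Tj}. Direct computation gives $\E_{ke_1}(U)=s/(2n(n-1))$ and
\[
Z:=F_{ke_1}-\Delta_\S U-(n-1)U=-\frac{s+1-k^2\theta_1^2}{n-1}\,e^{ik\theta_1}\,.
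\]
We have $\E_{ke_1}(U+W)=\E_{ke_1}(U)+\Re\fint\overline WZ+\Q(W)$. Since $\Pi_1Z=0$ and $\lambda_l\geq n+1$ for $l\geq2$, a function $W$ of mean zero lowers the value by at most $\|Z\|^2/(2(n+1))$. Therefore
\begin{equation}\label{bounds}
\frac s{n-1}-\frac{nH(s)}{(n+1)(n-1)^2}\leq p_n-1\leq\frac s{n-1}\,,
\end{equation}
where
\[
H(s):=\fint_\S\big(s+1-(n+s)\theta_1^2\big)^2=(s+1)^2-\frac{2(s+1)(n+s)}n+\frac{3(n+s)^2}{n(n+2)}\,.
\]
The left side of~\eqref{bounds} has the sign of $s(n^2-1)/n-H(s)$. This concave function of $s$ equals $n-3+\frac{3(n+1)}{n(n+2)}>0$ at $s=1$, and $2(n-1)(n-2)/n\geq0$ at $s=2$. Hence $p_n>1$.

For $n\geq3$, \eqref{bounds} gives $p_n<2$. For $n=2$, \eqref{l2} and the tabulated values $k=1.8411\ldots$, $J_1(k)=0.5818\ldots$ give
\[
p_2-1\leq4J_1(k)^2\Big(1-\frac1{2k^2}-\frac{(k^2-2)^2}{3k^2}\Big)<0.91\,.
\]
Finally, $2-s=\Theta_{m+1}(k)=k^2/(n+4-\Theta_{m+2}(k))>(n+1)/(n+4)$. Thus $s=1+O(1/n)$, and~\eqref{bounds} gives the asymptotic formula.
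\end{proof}

Exponential weights will bring in complex frequencies. For these, deforming the ball gains at least as much as for real ones.

\begin{lemma}\label{complex}
If $\zeta\in\C^n$ and $\zeta\cdot\zeta=k^2>0$, then $\|\Pi_lF_\zeta\|\geq\|\Pi_lF_{ke_1}\|$ for every $l$.
\end{lemma}
\begin{proof}
We have $\Re\zeta\perp\Im\zeta$ and $|\Re\zeta|^2-|\Im\zeta|^2=k^2$. After a rotation, then, $\zeta=\zeta(it)$ with $t\in\R$, where $\zeta(z)=k(e_1\cos z+e_2\sin z)$. The map $z\mapsto\Pi_lF_{\zeta(z)}$ is entire and $2\pi$-periodic, so it has an expansion $\sum_{h\in\mathbb Z}A_he^{ihz}$. By invariance under rotations and reflections, its norm depends only on $|\Im z|$. Parseval's identity on the lines $\Im z=\pm t$ gives $\|\Pi_lF_{\zeta(it)}\|^2=\sum_h\|A_h\|^2\cosh(2ht)$, which is least at $t=0$.
\end{proof}

\section{Non-existence below the critical exponent\label{secnon}}

Our example is a slowly damped wave of frequency $k_1$, corrected at second order.

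\begin{theorem}[Non-existence]\label{counter}
Let $0<p<p_n$. There is a smooth density on $\R^n$, tending to $1$ at infinity and satisfying~\eqref{H1} and~\eqref{H2}, which has no isoperimetric set of volume $\omega_n$.
\end{theorem}
\begin{proof}
The proof has three steps.

\step{I}{The density.}
Let $k=k_1$. Split $T_1=T'+T''$, where $T'=M_1-\sum_{l\geq2\text{ even}}G_{1,l}$ and $T''=-\sum_{l\geq3\text{ odd}}G_{1,l}$. By Lemma~\ref{zeros} we can choose
\[
-\frac{p_n-1}4<c_0<-\frac{p-1}4\,,\qquad c_2=-\frac{n(T'-T'')}{2\ell(2k)}\,.
\]
For a large constant $A$, let $\eps(x)=(A^2+|x|^2)^{-1/8}$ and
\[
f(x)=1+\eps(x)\cos kx_1+\eps(x)^2\big(c_0+c_2\cos2kx_1\big)\,.
\]
On $S(r)$ we have $\eps\sim r^{-1/4}$ as $r\to\infty$, while the means of $\cos kx_1$ and $\cos2kx_1$ are $O(r^{-1/2})$. Hence
\[
\fint_{S(r)}f^p=1+p\Big(c_0+\frac{p-1}4\Big)r^{-1/2}+O(r^{-3/4})\,,
\]
which gives~\eqref{H1} and~\eqref{H2}. We claim that for large $A$ there is no isoperimetric set of volume $\omega_n$. Otherwise there are $A_j\to\infty$, with densities $f_j$ and isoperimetric sets $E_j$ of that volume. By~\eqref{subadd},
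\begin{equation}\label{absurd}
P_{f_j}(E_j)\leq n\omega_n\,.
\end{equation}

\step{II}{The sets $E_j$ are nearly spherical.}
The functions $f_j-1$ tend to $0$ in $C^2(\R^n)$. By~\eqref{absurd} and the quantitative isoperimetric inequality~\cite{FMP}, suitable translates of $E_j$ converge to $B$ in $L^1$. During this step we translate the sets and the densities accordingly.

Fix two smooth vector fields $X_1,X_2$ with disjoint compact supports and $\int_B\operatorname{div}X_i=1$. For large $j$ and uniformly small times, their flows change $|E_j|_{f_j}$ at a rate between $1/2$ and $2$, and change $P_{f_j}(E_j)$ at a bounded rate. Suppose that $F\triangle E_j\subset\subset B(x,r)$, with $r$ below a fixed small $r_0$. One of the two supports misses $B(x,r)$, and the corresponding flow restores the volume of $F$ in time $O(r^n)$. Thus
\[
P_{f_j}(E_j;B(x,r))\leq P_{f_j}(F;B(x,r))+Cr^n\,.
\]
Comparison with $E_j\setminus B(x,r)$ in $B(x,2r)$ bounds the left side by $Cr^{n-1}$ when $2r<r_0$. Since $f_j$ oscillates by $O(r)$ on $B(x,r)$, it follows for such $r$ that
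\[
\PE(E_j;B(x,r))\leq\PE(F;B(x,r))+Cr^n\,.
\]
By Tamanini's regularity theory, sets which satisfy this inequality with uniform constants and converge to $B$ in $L^1$ are eventually of the form $E(0,u_j)$, with $u_j\to0$ in $C^1$ (see~\cite[Theorem~1.9]{T} and~\cite[Propositions~2.1 and~2.2]{CL}). The same is then true with the Euclidean barycenter as center. Undoing the translations, we have $E_j=E(z_j,u_j)$, where $z_j$ is the barycenter and $u_j\to0$ in $C^1$.

\step{III}{The excess is positive.}
Drop the index $j$, and write $\eps=\eps(z)$ and $\phi=kz_1$. The first and second derivatives of $\eps(\cdot)$ are $O(\eps^5)$ on $B(z,2)$. Freezing the amplitude at $z$ therefore changes $f$ by $O(\eps^5)$ in $C^2(B(z,2))$. Since $\ell(k)=0$, \eqref{per} and~\eqref{Gamma} give
\[
D(z,u)=\frac{\eps^2}n\big(c_0+c_2\ell(2k)\cos2\phi\big)+\eps\fint_\S u\,\Re\big(e^{i\phi}F_{ke_1}\big)+\Q(u)+o\big(\eps^2+\|u\|_{H^1}^2\big)\,.
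\]
By~\eqref{vol}, $\fint u=-\eps\beta(k)\cos\phi/n+O(\eps^2+\|u\|^2)$. The barycenter condition $\fint\theta(1+u)^{n+1}=0$ gives $\|\Pi_1u\|=O(\|u\|^2)$. Hence, with $u_+=\sum_{l\geq2}\Pi_lu$, we have $\|u\|_{H^1}^2\leq C(\eps^2+\Q(u_+))$. The last three terms in the formula for $D(z,u)$ are thus at least
\[
\eps^2M_1\cos^2\phi+\eps\fint_\S u_+\Re\big(e^{i\phi}F_{ke_1}\big)+(1-o(1))\Q(u_+)-o(\eps^2)\,.
\]
The real part of $F_{ke_1}$ is even and its imaginary part is odd. So $\Pi_lF_{ke_1}$ is real for even $l$ and imaginary for odd $l$. Minimizing in $u_+$, we see that the last expression is at least $\eps^2(T'\cos^2\phi+T''\sin^2\phi-o(1))$. By the choice of $c_2$ the terms in $\cos2\phi$ cancel, and
\[
D(z,u)\geq\eps^2\Big(\frac{c_0}n+\frac{T_1}2-o(1)\Big)=\frac{\eps^2}n\Big(c_0+\frac{p_n-1}4-o(1)\Big)>0
\]
for large $j$. This contradicts~\eqref{absurd}.
\end{proof}

\section{Averaging over distant sets\label{secav}}

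The goal of this section is Proposition~\ref{key}, an integral inequality which $f$ must satisfy if some volume is escaping.

\begin{definition}
Let $\Lambda>0$ and $0<\delta\leq1$. A \emph{$(\Lambda,\delta)$-weight} is an integrable function $\psi=e^\varphi$ on $\R^n$ with $\varphi\in C^2$, $|\nabla\varphi|\leq\Lambda$ and $|\nabla^2\varphi|\leq\delta$. We write $\|h\|_\psi^2=\int\psi h^2$.
\end{definition}

For a finite signed measure $\kappa$ with compact support, set
\[
\kappa\star h(x)=\int h(x+y)\,d\kappa(y)\,,\qquad\hat\kappa(\zeta)=\int e^{i\zeta\cdot y}\,d\kappa(y)\,.
\]
Clearly $\|\kappa\star h\|_\psi\leq C(\kappa,\Lambda)\|h\|_\psi$. We need two lemmas. The first makes up for the lack of regularity of the density.

\begin{lemma}[Perturbed spherical means]\label{means}
Fix $Y\in C^1(\S)$ and $\Lambda$. Let $u:\R^n\times\S\to\R$ have supremum norm and Lipschitz constant at most $\eps$, and set
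\[
X_\theta(x)=x+(1+u(x,\theta))\theta\,,\qquad S_uh(x)=\fint_\S Y(\theta)\,h(X_\theta(x))\,d\theta\,.
\]
Then $\|S_uh-S_0h\|_\psi\leq o(1)\|h\|_\psi$ as $\eps\to0$, uniformly in $u$, in $h$ and in the $(\Lambda,\delta)$-weight $\psi$.
\end{lemma}
\begin{proof}
The value $S_uh(x)$ depends only on $h$ in $B(x,2)$. Decomposing into unit cubes, on which $\psi$ is comparable to a constant, we may therefore work in unweighted $L^2$. Each $X_\theta$ is a bi-Lipschitz map of $\R^n$ with Jacobian $1+O(\eps)$, so the operators $S_u$ are uniformly bounded. We may assume that $h\in C_c^\infty$ and $\|h\|_2=1$.

Cutting the Fourier transform at $|\xi|=1/\sigma$, write $h=h_0+h_1$ with $h_1=\operatorname{div}W$ and
\[
\|\nabla h_0\|_2\leq1/\sigma\,,\qquad\|W\|_2\leq\sigma\,,\qquad\|h_1\|_2=\|\nabla W\|_2\leq1\,.
\]
Then $\|S_uh_0-S_0h_0\|_2\leq C\eps/\sigma$. For $h_1$, expand the square and substitute $y=X_\theta(x)$:
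\[
\|S_uh_1\|_2^2=\int h_1(y)\fint_\S\fint_\S Y(\theta)Y(\theta')\,h_1(Z)\,d\theta\,d\theta'\,dy+O(\eps)\,,\qquad Z:=X_{\theta'}(X_\theta^{-1}(y))\,.
\]
Given $d>0$, insert a smooth cutoff $\chi(\theta,\theta')\in[0,1]$ which vanishes near $\{\theta'=\pm\theta\}$ and equals $1$ outside a set of measure $d$. This changes the integral by $O(d)$.

For fixed $y$, the map $(\theta,\theta')\mapsto Z-(y-\theta+\theta')$ has Lipschitz constant $O(\eps)$. On the support of $\chi$ the tangent spaces $\theta^\perp$ and $\theta'^\perp$ span $\R^n$. Hence there are smooth tangent fields $V_i=(v_i,v_i')$ on $\S\times\S$ with $v_i'-v_i=e_i$ on that support. Regarding $V_i$ as a derivation, we have there
\[
h_1(Z)=\sum_iV_i(W_i\circ Z)+O_d(\eps)\,|\nabla W|(Z)\,.
\]
Integrate by parts on $\S\times\S$, and apply the Cauchy--Schwarz inequality in $y$. As $y\mapsto Z$ is bi-Lipschitz with Jacobian close to $1$, we obtain
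\[
\|S_uh_1\|_2^2\leq Cd+C_d(\sigma+\eps)\,.
\]
This holds also for $u=0$. It remains to choose $d$, then $\sigma$, and then $\eps$ small.
\end{proof}

The second lemma is a simple form of G\aa rding's inequality.

\begin{lemma}\label{garding}
Consider a finite sum
\[
\mathcal G(g)=\sum_r\int\psi\,c_r(\nabla\varphi)\,(\kappa_r\star g)(\kappa_r'\star g)\,,
\]
where the $c_r$ are real affine functions and $\kappa_r,\kappa_r'$ are finite signed measures with compact support. Suppose that its \emph{symbol}
\[
\Re\sum_rc_r(2\Im\zeta)\,\hat\kappa_r(\zeta)\,\overline{\hat\kappa'_r(\zeta)}
\]
is at most $T$ whenever $|\Im\zeta|\leq\Lambda/2$. Then $\mathcal G(g)\leq(T+C\sqrt\delta)\|g\|_\psi^2$ for all bounded $g$ and all $(\Lambda,\delta)$-weights, with $C$ independent of $g$, $\psi$ and $\delta$.
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty(B)$ with $\int\chi^2=1$. Let $\chi_z(x)=\delta^{n/4}\chi(\sqrt\delta(x-z))$, so that $\int\chi_z(x)^2dz=1$. Put $h=\sqrt\psi\,g$, $\tau_z=\nabla\varphi(z)$ and $d\kappa^z(y)=e^{-\tau_z\cdot y/2}d\kappa(y)$. Within bounded distance of the support of $\chi_z$ we have $\nabla\varphi=\tau_z+O(\sqrt\delta)$. Also $\int|\chi_z(x+y)-\chi_z(x)|^2dz\leq C\delta|y|^2$. Since
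\[
\sqrt{\psi(x)}\,\kappa\star g(x)=\int e^{(\varphi(x)-\varphi(x+y))/2}\,h(x+y)\,d\kappa(y)\,,
\]
the difference $\chi_z\sqrt\psi\,(\kappa\star g)-\kappa^z\star(\chi_zh)$ has norm $O(\sqrt\delta)\|h\|_2$ in $L^2(dx\,dz)$. Therefore
\[
\mathcal G(g)=\iint\sum_rc_r(\tau_z)\big(\kappa_r^z\star(\chi_zh)\big)\big(\kappa_r'^z\star(\chi_zh)\big)\,dx\,dz+O(\sqrt\delta)\|h\|_2^2\,.
\]
We have $\widehat{\kappa^z}(\xi)=\hat\kappa(\xi+i\tau_z/2)$. By Plancherel's theorem the integral in $x$ is at most $T\|\chi_zh\|_2^2$, and we integrate this bound in $z$.
\end{proof}

We now construct the competitors. Fix an integer $l_0\geq1$ and a radial mollifier $\eta\in C_c^\infty(\R^n)$. For a bounded Borel function $g$, define
\[
b(x)=-\frac1n\fint_Bg(x+y)\,dy\,,\qquad w(x,\cdot)=-\sum_{l=2}^{l_0}\frac1{\lambda_l}\,\Pi_l\big[\theta\mapsto\theta\cdot\nabla(\eta\star g)(x+\theta)\big]\,.
\]
Suppose that $|g|\leq\eps$ everywhere, with $\eps$ small. By continuity and strict monotonicity of the volume, there is a unique number $u_0(x)=O(\eps)$ such that, for
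\[
u(x,\theta):=u_0(x)+w(x,\theta)\,,
\]
the set $E(x,u(x,\cdot))\subseteq B(x,2)$ has volume $\omega_n$ for the density $1+g$. Call $D(x)$ its excess. For $l_0=1$ these sets are balls. The linearization of $u$ with respect to $g$ is $v:=b+w$, and we put
\[
\F(g):=\int\psi(x)\Big[\Q(v(x,\cdot))-\fint_\S\theta\cdot\big(\nabla_xv+v\nabla\varphi\big)\,g(x+\theta)\,d\theta\Big]dx\,.
\]
Since $\nabla b=-\fint g(x+\theta)\,\theta\,d\theta$, this form is of the type considered in Lemma~\ref{garding}. In particular $|\F(g)|\leq C\|g\|_\psi^2$.

\begin{prop}\label{average}
Fix $l_0$, $\eta$ and $\Lambda$. Let $|g|\leq\eps$, let $\psi$ be a $(\Lambda,\delta)$-weight, and set $N=\|g\|_\psi$. Then $|D|\leq C\eps$, and
\[
\Big\|D-\frac1nLg\Big\|_\psi=o(1)N\,,\qquad\int\psi D=\frac1n\int g\,L\psi+\F(g)+o(1)N^2\,,
\]
where $o(1)\to0$ as $\eps\to0$, uniformly in $g$ and $\psi$.
\end{prop}
\begin{proof}
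In the first two steps we assume that $g$ is smooth with bounded derivatives. No constant will depend on these derivatives.

\step{I}{Estimates for $u_0$.}
Write $w=\sum_{i\geq1}u_i(x)Y_i(\theta)$, a finite sum of real orthonormal spherical harmonics of mean zero, and let $Y_0=1$. The functions $b$ and $u_i$ for $i\geq1$, and their gradients, are convolutions of $g$ with fixed measures. They are thus $O(\eps)$ pointwise and $O(N)$ in the norm $\|\cdot\|_\psi$. By~\eqref{vol},
\[
|u_0-b|\leq C\eps\Big(|b|+\sum_{i\geq1}|u_i|\Big)\,.
\]
Differentiating~\eqref{polar1} in $x$ and using the divergence theorem, we get
\[
\fint_\S\big(1+g(X_\theta)\big)(1+u)^{n-1}\big(\nabla u_0+\nabla_xw\big)\,d\theta+\frac1{n\omega_n}\int_{\partial E(x,u)}g\,\nu=0\,,
\]
with $X_\theta$ as in Lemma~\ref{means}. Since $\fint\nabla_xw=0$ and $\nu=\theta+O(\eps)$, this yields
\[
\nabla u_0=-\fint_\S g(X_\theta)\,\theta\,d\theta+O(\eps)\Big(\fint_\S|g(X_\theta)|\,d\theta+\sum_{i\geq1}|\nabla u_i|\Big)\,.
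\]
In particular $|\nabla u_0|\leq C\eps$. So Lemma~\ref{means} applies to $u$, and we conclude that
\begin{equation}\label{u0}
\|u_0-b\|_\psi+\|\nabla u_0-\nabla b\|_\psi=o(1)N\,.
\end{equation}

\step{II}{The excess.}
By~\eqref{per},
\[
D-\frac1nLg=\fint_\S\big(g(X_\theta)-g(x+\theta)\big)\,d\theta+O(\eps)\sum_{i\geq0}|u_i|\,.
\]
Together with Lemma~\ref{means}, this proves the first two claims. For the third, let
\[
\Xi(x,\theta)=\int_0^u(1+s)^{n-1}g(x+(1+s)\theta)\,ds=u\int_0^1(1+su)^{n-1}g(x+(1+su)\theta)\,ds\,.
\]
By~\eqref{Gamma}, $\Gamma=\theta\cdot\nabla_x\Xi-(\theta\cdot\nabla_xu)(1+u)^{n-1}g(X_\theta)$. An integration by parts in $x$ gives
\[
\int\psi\fint_\S\Gamma=-\int\psi\fint_\S\Big[(\theta\cdot\nabla\varphi)\,\Xi+(\theta\cdot\nabla_xu)(1+u)^{n-1}g(X_\theta)\Big]\,.
\]
The factors $(1+su)^{n-1}$ and $(1+u)^{n-1}$ can be dropped at a cost $O(\eps)N^2$. Expand $u=\sum_{i\geq0}u_iY_i$ outside the argument of $g$. Each term is then the product of $u_i\partial_h\varphi$ or $\partial_hu_i$ with a mean $S_{su}g$, where $0\leq s\leq1$ and $Y=\theta_hY_i$. By Lemma~\ref{means} we may replace $S_{su}$ by $S_0$ at a cost $o(1)N^2$. By~\eqref{u0} we may replace $u_0$ by $b$ at the same cost, both here and in $\int\psi\Q(u)$. Since $\int\psi Lg=\int gL\psi$, the third claim follows from~\eqref{per}.

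\step{III}{Rough densities.}
For Borel $g$, apply the above to mollifications $g^j$, which satisfy $|g^j|\leq\eps$ and $\|g^j-g\|_\psi\to0$. The functions $w^j$ and $\nabla_\theta w^j$ converge locally uniformly. So does $u_0^j$, because the right side of~\eqref{polar1} converges locally uniformly and increases in $u_0$ at a rate bounded below. The maps $X^j_\theta$ are uniformly bi-Lipschitz. Approximating $g$ by continuous functions, we see that $\|g^j\circ X^j_\theta-g\circ X_\theta\|_\psi\to0$ for each $\theta$. By~\eqref{polar2}, $\|D^j-D\|_\psi\to0$, and the integral estimates pass to the limit. The bound $|D|\leq C\eps$ is immediate from~\eqref{polar2}.
\end{proof}

\begin{lemma}\label{symbol}
The symbol $q$ of $\F$ is continuous, and $q(\zeta)\to0$ as $|\zeta|\to\infty$ with $\Im\zeta$ bounded. Given $d>0$, one can choose $l_0$ and $\eta$ so that, for every $j$,
\[
q(\zeta)\leq\max\{T_j,0\}+d\qquad\text{whenever }\zeta\cdot\zeta=k_j^2\,.
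\]
\end{lemma}
\begin{proof}
For $g=e^{i\zeta\cdot x}$ we have $v=e^{i\zeta\cdot x}U_\zeta(\theta)$, where
\[
U_\zeta=-\frac{\beta(\zeta)}n-\hat\eta(\zeta)\sum_{l=2}^{l_0}\frac{\Pi_lF_\zeta}{\lambda_l}\,.
\]
Since $-(i\zeta+2\Im\zeta)=\overline{i\zeta}$, the symbol is $q(\zeta)=\E_\zeta(U_\zeta)$. Let $\Im\zeta$ be bounded. Then so is $\Im\sqrt{\zeta\cdot\zeta}$, whence $\beta(\zeta)=O(|\zeta|^{-3/2})$. Moreover $F_\zeta=O(|\zeta|)$, and $\hat\eta$ decays rapidly. Thus $q\to0$.

Take $\eta=\eta_0*\eta_0$ with $\eta_0$ a radial mollifier. Being radial, $\hat\eta(\zeta)$ depends only on $\zeta\cdot\zeta$. If $\zeta\cdot\zeta=k_j^2$, it equals $h_j:=\hat\eta_0(k_je_1)^2\in[0,1]$. By Lemma~\ref{complex},
\[
q(\zeta)=M_j-(2h_j-h_j^2)\sum_{l=2}^{l_0}\frac{\|\Pi_lF_\zeta\|^2}{2\lambda_l}\leq M_j-(2h_j-h_j^2)\sum_{l=2}^{l_0}G_{j,l}\,.
\]
For all but finitely many $j$ we have $M_j\leq d$, and the claim holds for any $l_0$ and $\eta_0$. For the remaining $j$, the right side tends to $T_j$ as $l_0\to\infty$ and the support of $\eta_0$ shrinks to the origin.
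\end{proof}

\begin{prop}\label{key}
Let $f\to1$ at infinity, and let $\omega_n$ and $\rho^n\omega_n$ be escaping volumes. Assume that either
\[
{\bf (A)}\quad\rho=1\ \text{ and }\ p>p_n\,,\qquad\text{or}\qquad{\bf (B)}\quad\rho<1\ \text{ and }\ p>1\,.
\]
For every $\Lambda>0$ there are $\delta,t\in(0,1]$ and $c,C>0$ such that the following holds for all large $R$. For every $(\Lambda,\delta)$-weight $\psi$, the function $\Psi:=L\psi+tL_\rho\psi$ satisfies $\Psi\geq\psi$ and
\begin{equation}\label{keyineq}
c\int_{\{|x|>R\}}\psi\,(f-1)^2\leq\int_{\{|x|>R\}}\Psi\,(f^p-1)+C\int_{B(R+2)}\psi\,.
\end{equation}
\end{prop}
\begin{proof}
Let $T=T_1$ in case (A) and $T=0$ in case (B). Fix $d>0$ with $T+6d<(p-1)/(2n)$, and take $l_0$ and $\eta$ from Lemma~\ref{symbol}.

Suppose that $\ell(\zeta)=\ell(\rho\zeta)=0$. By Lemma~\ref{zeros}, $\zeta\cdot\zeta=k_j^2$ for some $j$. In case (B) we have $j\geq2$, because $\rho k_j\geq k_1$. In both cases Proposition~\ref{signs} gives $q(\zeta)\leq T+d$. The set $\{|\Im\zeta|\leq\Lambda/2,\ q\geq T+2d\}$ is therefore compact and contains no such $\zeta$. Hence there is $K\geq1$ such that
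\begin{equation}\label{penal}
q(\zeta)-\frac K{n^2}\big(|\ell(\zeta)|^2+|\ell(\rho\zeta)|^2\big)\leq T+2d\qquad\text{for }|\Im\zeta|\leq\Lambda/2\,.
\end{equation}

In this proof let $g=f-1$ for $|x|>R$ and $g=0$ otherwise. Then $\eps=\sup|g|\to0$ as $R\to\infty$. Let $N$ and $D$ be as in Proposition~\ref{average}. Take also the ball centered at $x$ with volume $\rho^n\omega_n$ for the density $1+g$, and write its perimeter as $n\omega_n\rho^{n-1}(1+D_\rho(x))$. Proposition~\ref{average} with $l_0=1$ gives, after a dilation,
\[
|D_\rho|\leq C\eps\,,\qquad\Big\|D_\rho-\frac1nL_\rho g\Big\|_\psi=o(1)N\,,\qquad\int\psi D_\rho\leq\frac1n\int g\,L_\rho\psi+C_0N^2\,,
\]
with $C_0=C_0(n,\rho,\Lambda)$. Choose $t\in(0,1]$ with $tC_0\leq d$.

Next we choose $\delta$. By Taylor's formula, $L_\rho\psi=\psi\,\big(\ell(i\rho|\nabla\varphi|)+O(\delta)\big)$, and likewise for $L$. By~\eqref{ell}, $\ell\geq1$ on the imaginary axis. So $\Psi\geq\psi$ for small $\delta$. By~\eqref{penal} and Lemma~\ref{garding}, for small $\delta$ we also have
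\[
\F(g)-\frac K{n^2}\big(\|Lg\|_\psi^2+\|L_\rho g\|_\psi^2\big)\leq(T+3d)N^2\,.
\]
Consider now the function
\[
\Phi:=D-KD^2+tD_\rho-KD_\rho^2\,.
\]
For large $R$, the estimates above and Proposition~\ref{average} give
\[
\int\psi\,\Phi\leq\frac1n\int\Psi g+(T+5d)N^2\,.
\]
For large $R$ we also have $|D|,|D_\rho|\leq t/K$, so $\Phi\geq-4$ everywhere. Since both volumes are escaping, $D$ and $D_\rho$ are positive for $|x|>R+2$, and hence $\Phi\geq0$ there. Finally, $(1+g)^p-1\geq p\big(g+n(T+6d)g^2\big)$ once $\eps$ is small. Combining these facts,
\[
\frac1{np}\int_{\{|x|>R\}}\Psi\,(f^p-1)\geq\frac1n\int\Psi g+(T+6d)N^2\geq dN^2-4\int_{B(R+2)}\psi\,.\qedhere
\]
\end{proof}

\section{Rapidly converging densities\label{secfast}}

Because of its last term, \eqref{keyineq} gives no information when $g=f-1$ decays very fast. In that case we use sets which occupy exactly the same spherical shells as a unit ball. The idea of correcting the volume by rotations about the origin, and of averaging along circles of rotations, is taken from~\cite{DFP}. Here $g$ has no sign, so we have to keep track of the quadratic errors. Let
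\[
h(r):=-\fint_{S(r)}g\,,\qquad\mu(r):=\Big(\fint_{S(r)}g^2\Big)^{1/2}\,.
\]

\begin{prop}\label{fast}
Let $f\to1$ at infinity. Suppose that $h\geq c\mu^2$ for large $r$, with $c>0$, and that $\int^\infty\mu(r)^2e^{\Lambda r}dr<\infty$ for every $\Lambda$. Then $\omega_n$ is not escaping.
\end{prop}
\begin{proof}
Assume that $\omega_n$ is escaping. For large $t$ let $B_t=B(te_1,1)$. For a function $\phi$ of the radius, let $\sigma_t(\phi)$ and $\tau_t(\phi)$ be the means of $\phi(|y|)$ over $\partial B_t$ and over $B_t$. Constants will not depend on $t$.

\step{I}{Stretched balls.}
Use cylindrical coordinates $y=(\varrho\cos\vartheta,\varrho\sin\vartheta,y')$, and let $R_\gamma$ be the rotation $\vartheta\mapsto\vartheta+\gamma$. Then $B_t=\{(\varrho,y')\in\Omega,\ |\vartheta|<\vartheta_0(\varrho,y')\}$, where $\Omega$ is a unit ball of $\R^{n-1}$ and $\vartheta_0\leq2/t$. Let $\Sigma_s$ be the map $\vartheta\mapsto(1+s)\vartheta$. It preserves $|y|$ and has Jacobian $1+s$, and the sets $\Sigma_s(B_t)$ increase with $s$. Its tangential Jacobian on $\partial B_t$ is $1+s(1-\nu_\vartheta^2)+O(s^2)$. The mean of $1-\nu_\vartheta^2$ is $(n-1)/n$, since for a unit ball the first variation of area is $n-1$ times that of volume.

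For $O\in SO(n)$, let $s=s(O)$ be the small number for which $O\Sigma_s(B_t)$ has weighted volume $\omega_n$. Write its weighted perimeter as $n\omega_n(1+D(O))$, so that $D(O)>0$ for large $t$. Put
\[
G(O,y)=g(O\Sigma_{s(O)}y)\,,\qquad A(O)=\fint_{\partial B_t}|G(O,y)|\,dy\,.
\]
The volume constraint reads $(1+s)(1+\fint_{B_t}G)=1$. Hence $|s|\leq2\fint_{B_t}|G|$ and $s=-\fint_{B_t}G+O(s^2)$, and so
\begin{equation}\label{DO}
0<D(O)\leq\fint_{\partial B_t}G-\frac{n-1}n\fint_{B_t}G+C\big(s^2+A^2\big)\,.
\end{equation}

\step{II}{Averaging over rotations.}
Fix $O$ and write $s(\gamma)=s(OR_\gamma)$. This function is determined by
\[
\int_\Omega\varrho\int_{\gamma-(1+s)\vartheta_0}^{\gamma+(1+s)\vartheta_0}f\circ O\ d\vartheta\,d\varrho\,dy'=\omega_n\,.
\]
The left side increases in $s$ at a rate at least $\omega_n/2$, and it is Lipschitz in $\gamma$ with constant $o(t)$. So $s(\gamma)$ is Lipschitz with constant $o(t)$, and the endpoints of the inner integral are bi-Lipschitz functions of $\gamma$. We may therefore differentiate at almost every $\gamma$. Denoting by $g_\pm$ the values of $g\circ O$ at the endpoints, we get
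\[
\int_\Omega\varrho\,(g_+-g_-)+s'(\gamma)\int_\Omega\varrho\,\vartheta_0\,(2+g_++g_-)=0\,.
\]
The projection of $\partial B_t$ on $\overline\Omega$ is $1$-Lipschitz, so $|s'(\gamma)|\leq CtA(OR_\gamma)$. Thus $\dot s(O):=\frac d{d\gamma}s(OR_\gamma)|_{\gamma=0}$ exists for almost every $O$, and
\[
|\dot s(O)\,\vartheta(y)|\leq CA(O)\leq\frac12\qquad\text{for }y\in\overline{B_t}\,.
\]

Fix such a point $y$. We have $G(OR_\gamma,y)=g(OR_{\gamma+s(\gamma)\vartheta(y)}y)$. Change variables on each circle $\{OR_\gamma\}$ and use the invariance of the Haar probability measure $dO$. This gives
\[
\int G(O,y)\big(1+\dot s\,\vartheta(y)\big)\,dO=-h(|y|)\,,\qquad\int G(O,y)^2\big(1+\dot s\,\vartheta(y)\big)\,dO=\mu(|y|)^2\,.
\]
The second identity gives $\|G(\cdot,y)\|_{L^2(dO)}\leq2\mu(|y|)$. By Minkowski's inequality, $\|A\|_{L^2}\leq2\sigma_t(\mu)$ and $\|s\|_{L^2}\leq4\tau_t(\mu)$. The first identity now gives
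\[
\Big|\int G(O,y)\,dO+h(|y|)\Big|\leq C\sigma_t(\mu)\,\mu(|y|)\,.
\]
Integrating~\eqref{DO}, we obtain $\sigma_t(h)<\frac{n-1}n\tau_t(h)+C\big(\sigma_t(\mu)^2+\tau_t(\mu)^2\big)$. Since $c\mu^2\leq h$, it follows that
\begin{equation}\label{oned}
\sigma_t(h)<C\Big(\tau_t(h)+\sigma_t(\sqrt h)^2\Big)\qquad\text{for all large }t\,.
\end{equation}

\step{III}{Conclusion.}
Write $|y|=t-1+z$ with $0<z<2$, and let $\kappa(z)=(z(2-z))^{(n-3)/2}$, which is integrable. On $\partial B_t$ we have $|y|^2=t^2+1+2t\theta_1$, where $\theta_1$ has density proportional to $(1-\theta_1^2)^{(n-3)/2}$. So the distribution of $z$ on $\partial B_t$ has density comparable to $\kappa$, uniformly in $t$. On $B_t$ it has density at most $Cz\kappa(z)$, because $S(|y|)\cap B_t$ is a cap of radius $O(\sqrt{z(2-z)})$.

Let $h_t(z)=h(t-1+z)$, and split the integrals in~\eqref{oned} at $z=d$. By the Cauchy--Schwarz inequality,
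\[
\int_0^dh_t\kappa<C\Big(d+\int_0^d\kappa\Big)\int_0^dh_t\kappa+C\int_d^2h_t\kappa\,.
\]
For a fixed small $d$ we can absorb the first term on the right. Thus
\begin{equation}\label{last}
\int_0^dh_t\kappa<C\int_d^2h_t\kappa\qquad\text{for all }t\geq t_0\,.
\end{equation}
For $\Lambda>0$ set
\[
H(z)=\int_{t_0}^\infty e^{\Lambda t}h_t(z)\,dt=e^{\Lambda(1-z)}\int_{t_0-1+z}^\infty e^{\Lambda r}h(r)\,dr\,.
\]
This is finite, because $0\leq h\leq\mu$ and $\mu^2$ has all exponential moments. Moreover $e^{\Lambda z}H(z)$ is nonincreasing. Multiplying~\eqref{last} by $e^{\Lambda t}$ and integrating, we get
\[
H(d/2)\int_0^{d/2}\kappa\leq\int_0^dH\kappa<C\int_d^2H\kappa\leq Ce^{-\Lambda d/2}H(d/2)\int_0^2\kappa\,.
\]
For large $\Lambda$ this is impossible.
\end{proof}

\section{The main existence results\label{secmain}}

Both existence theorems come from counting the escaping volumes.

\begin{prop}\label{count}
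Let $f\to a\in(0,\infty)$ at infinity, and let~\eqref{H1} or~\eqref{H2} hold. If $p>1$, there is at most one escaping volume. If $p>p_n$, there is none.
\end{prop}
\begin{proof}
Suppose not. After rescaling we are in case (A) or (B) of Proposition~\ref{key}. Notice that $\Psi$ is radial whenever $\psi$ is.

Assume first~\eqref{H1}. Given $\Lambda$, take $\delta$ and a large $R$ from Proposition~\ref{key}. Let $\langle x\rangle=\sqrt{A^2+|x|^2}$ and
\[
\varphi_j(x)=\Lambda\Big(\sqrt{A^2+j^2}-\sqrt{A^2+(\langle x\rangle-j)^2}\Big)\,.
\]
For a large $A$ independent of $j$, each $e^{\varphi_j}$ is a $(\Lambda,\delta)$-weight. Moreover $\varphi_j\leq\Lambda\langle x\rangle$, and $\varphi_j\to\Lambda\langle x\rangle$ pointwise as $j\to\infty$. By~\eqref{H1}, the first integral on the right of~\eqref{keyineq} is nonpositive. Fatou's lemma then gives
\[
\int_{\{|x|>R\}}e^{\Lambda|x|}(f-1)^2<\infty\,,
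\]
and $\Lambda$ is arbitrary. Far from the origin we also have $f^p-1\geq p\big(g+\frac{p-1}4g^2\big)$, so~\eqref{H1} gives $h\geq\frac{p-1}4\mu^2$. By Proposition~\ref{fast}, $\omega_n$ is not escaping, a contradiction.

Assume now~\eqref{H2}. Take $\Lambda=1$, fix a large $R$, and let $\psi=\exp(-\sigma\sqrt{1+|x|^2})$ with $\sigma>0$ small. For $r\geq R$ and $|y|\leq1$,
\[
\partial_1\psi(re_1+y)=\partial_1\psi(re_1)\big(1+O(\sigma+1/R)\big)\,.
\]
The kernels of $L$ and $L_\rho$ have mass $1$ and total variation $2n-1$. Hence $\Psi=\Psi(r)$ is decreasing for $r\geq R$. With $I(r)=\int_{\{R<|x|<r\}}(f^p-1)$, we have
\[
\int_{\{|x|>R\}}\Psi\,(f^p-1)=\int_R^\infty I(r)\,\big(-\Psi'(r)\big)\,dr\,.
\]
As $\sigma\to0$, $\Psi\to1+t$ locally uniformly. So the total mass of the positive measure $-\Psi'dr$ tends to $1+t$, while its mass on each bounded interval tends to $0$. By~\eqref{H2} the integral tends to $-\infty$. Since $\psi\leq1$, this contradicts~\eqref{keyineq}.
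\end{proof}

\begin{theorem}[Existence for all volumes]\label{main}
Let $f$ be a density on $\R^n$ tending to $a\in(0,\infty)$ at infinity. If~\eqref{H1} or~\eqref{H2} holds for some $p>p_n$, for instance for $p=2$, then there are isoperimetric sets of every volume.
\end{theorem}
\begin{proof}
By Proposition~\ref{count} no volume is escaping, so Lemma~\ref{reduction} gives the claim.
\end{proof}

\begin{theorem}[Exceptional volumes]\label{discrete}
Let $f$ be a density on $\R^n$ tending to $a\in(0,\infty)$ at infinity, and let~\eqref{H1} or~\eqref{H2} hold for some $p>1$. Then there is $v>0$ such that the volumes without an isoperimetric set are all at least $v$, and any two of them differ by more than $v$.
\end{theorem}
\begin{proof}
If no volume is escaping, there is nothing to prove. Otherwise let $v$ be the only escaping volume. By Lemma~\ref{reduction}, each exceptional volume $V$ satisfies $V\geq v$ and $\IF(V)=\IF(V-v)+\IF_\infty(v)$. Suppose that $V$ and $V+s$ are both exceptional, with $0<s\leq v$. By~\eqref{subadd},
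\begin{align*}
\IF(V+s-v)+\IF_\infty(v)&=\IF(V+s)\leq\IF(V-v)+\IF_\infty(v+s)\,,\\
\IF(V-v)+\IF_\infty(v)&=\IF(V)\leq\IF(V+s-v)+\IF_\infty(v-s)\,.
\end{align*}
The sum of these inequalities contradicts the strict concavity of $\IF_\infty$.
\end{proof}

\section{Open problems\label{secopen}}

Two endpoint cases are not covered by the arguments above.

\begin{op}
Does Theorem~\ref{main} hold for $p=p_n$? At this exponent the second order terms in Section~\ref{secnon} balance exactly.
\end{op}

\begin{op}
Does Theorem~\ref{discrete} hold for $p=1$? By Theorem~\ref{counter}, the exceptional set can then be nonempty.
\end{op}

\begin{thebibliography}{99}

\bibitem{CL} M. Cicalese and G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. {\bf 206} (2012), 617--643. Numbering as in arXiv:1007.3899.

\bibitem{CP} E. Cinti and A. Pratelli, \emph{The $\eps-\eps^\beta$ property, the boundedness of isoperimetric sets in $\R^N$ with density, and some applications}, J. Reine Angew. Math. {\bf 728} (2017), 65--103.

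\bibitem{DFP} G. De Philippis, G. Franzina and A. Pratelli, \emph{Existence of isoperimetric sets with densities ``converging from below'' on $\R^N$}, J. Geom. Anal. {\bf 27} (2017), 1086--1105.

\bibitem{F} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. {\bf 314} (1989), 619--638.

\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. {\bf 168} (2008), 941--980.

\bibitem{MP} F. Morgan and A. Pratelli, \emph{Existence of isoperimetric regions in $\R^n$ with density}, Ann. Global Anal. Geom. {\bf 43} (2013), 331--365.

\bibitem{PS} A. Pratelli and G. Saracco, \emph{On the isoperimetric problem with double density}, Nonlinear Anal. {\bf 177} (2018), 733--752.

\bibitem{T} I. Tamanini, \emph{Regularity results for almost minimal oriented hypersurfaces in $\R^n$}, Quaderni del Dipartimento di Matematica dell'Universit\`a di Lecce, 1984.

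\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Z} L. Zalcman, \emph{Analyticity and the Pompeiu problem}, Arch. Rational Mech. Anal. {\bf 47} (1972), 237--254.

\end{thebibliography}

\end{document}
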